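\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\mg}{\mathfrak g}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ms}{\mathfrak s}
\newcommand{\mn}{\mathfrak n}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\wD}{\widetilde D}
\newcommand{\PD}{\mathbb P(D^\perp)}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Corank 2 distributions and symmetric polynomials]{Canonical frames for corank 2 distributions with maximal first Kronecker index via symmetric polynomials}
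\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of Kry\'nski and Zelenko on canonical frames and maximally symmetric models for generic distributions of rank $2k+1$ and corank $2$, $k\ge2$. The symbol of the subdistribution spanned by the kernels of the associated pencil is shown to be a symmetric polynomial in three variables, of degree less than $k$ in each. Its first Tanaka prolongation vanishes, so a single normalization gives a canonical frame, with no regularity assumptions. For $k>2$ the maximally symmetric models correspond to homogeneous translation invariant polynomials, and they are listed by counting monomials in three classical generators.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Corank 2 distributions and their pencils}
Let $D$ be a distribution of rank $2k+1$ on a manifold $M$ of dimension $2k+3$. Its powers are $D^1=D$ and $D^{j+1}=D^j+[D,D^j]$, and we assume that $D^2=TM$. Every covector $p$ in the annihilator $D^\perp(q)$ gives a skew form $\omega_p(X,Y)=p([X,Y])$ on $D(q)$. These forms make up the \emph{pencil} of $D$ at $q$. Choose a volume form $\Omega$ on $D(q)$ and define $X_p$ by $i_{X_p}\Omega=\omega_p^k$. The vector $X_p$ is a homogeneous polynomial of degree $k$ in $p$. It is nonzero exactly when $\omega_p$ has rank $2k$, and then it spans $\ker\omega_p$. Put
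$$\wD(q)=\spn\{X_p: p\in D^\perp(q)\}.$$

The case $k=1$ goes back to Cartan \cite{C}. For $k\geq2$, Kry\'nski and Zelenko \cite{KZ} solved the local equivalence problem for generic $D$ and found the most symmetric examples. Our purpose is to prove their results more simply.

\subsection{Genericity assumptions and description of the proof}
Throughout the paper $k\ge2$ and $D$ satisfies the two conditions of \cite{KZ}:
\begin{itemize}
\item[(G1)] $\dim\wD(q)=k+1$ for all $q$;
\item[(G2)] $\wD^2=D$.
\end{itemize}
The first says that the first Kronecker index of the pencil is maximal.

There are two main results in \cite{KZ}. The first is a canonical frame on a bundle of rank $1$, $2$ or $3$ over an open subset of $\PD$, the rank depending on two integer invariants (Theorem \ref{frames} below). The second is the list of maximally symmetric models (Theorem \ref{models} below). From $k=3$ on, the Tanaka symbol of $\wD$ has continuous moduli, and \cite{KZ} avoids classifying it. Instead, the abnormal extremals are lifted to suitable bundles by normalizations chosen case by case. The models are then counted through a chain of linear systems with binomial coefficients.

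Our starting point is that the symbols are easy to classify. Write the bracket of two kernel vectors of the pencil, with parameters $s$ and $t$, as $(t-s)R(s,t,u)$. Then \emph{the Jacobi identity says precisely that $R$ is symmetric in $s,t,u$} (Lemma \ref{jacobi}). The invariants of \cite{KZ} become orders of vanishing of $R$, and both theorems become statements about the action of M\"obius transformations on $R$. The models are given by the three polynomials
\begin{equation}\label{abD}
\begin{gathered}
\alpha=s^2+t^2+u^2-st-tu-us,\qquad
\beta=\tfrac12(2s-t-u)(2t-u-s)(2u-s-t),\\
\Delta=(s-t)^2(t-u)^2(u-s)^2=\tfrac4{27}(\alpha^3-\beta^2).
\end{gathered}
\end{equation}
The unique maximally symmetric models for $k=3$, $4$, $6$ are $R=\alpha$, $\beta$, $\alpha\beta$. For $k\equiv1\bmod4$ the model is $\Delta^{(k-1)/4}$, and the two models for $k=8$ are $\alpha^2\beta$ and $\beta\Delta$.

Several ingredients are known. Lemma \ref{adapted} is the generic case of the Kronecker normal form for skew pencils \cite{G}; see also \cite{JZ}, which treats the existence of distributions satisfying (G1). Division by $t-s$ is the classical Wronskian isomorphism (see \cite{MW}). The polynomials \eqref{abD} are the basic covariants of a binary cubic written in terms of its roots \cite{KR}. Step 2 of Section \ref{secframes} is the first step of Tanaka's prolongation \cite{T,Z}, and the proof of Proposition \ref{flat} is a standard argument of that theory. Hong and Hwang \cite{HH} developed the prolongation for nonconstant symbols in general, and Doubrov and Zelenko \cite{DZ} used it to prove finiteness of symmetry algebras via abnormal extremals. We need only one step and prove it directly. Finally, the three linear relations at the end of Step 1 also appear, with right-hand sides, as normalization equations in \cite[Section 3]{KZ}. We have not found the description of the symbols by $R$ in the literature. No result of the papers just cited is used in the proofs.

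\section{Symbols as symmetric polynomials}

\subsection{Adapted frames}
Let $\cP_m$ be the space of real polynomials of degree at most $m$ in one variable. Put
$$\mm=\mg^{-1}\oplus\mg^{-2}\oplus\mg^{-3},\qquad \mg^{-1}=\cP_k^*,\quad\mg^{-2}=\cP_{k-1},\quad\mg^{-3}=\cP_1,$$
with variable $u$ in $\mg^{-2}$ and $z$ in $\mg^{-3}$. Let $x(s)=\sum_{j=0}^k x_js^j/j!\in\mg^{-1}$ be evaluation at $s$, so that $x_0,\dots,x_k$ is a basis of $\mg^{-1}$. Define a bracket $\mg^{-1}\times\mg^{-2}\to\mg^{-3}$ by
\begin{equation}\label{kron}
[x(s),y]=(z-s)\,y(s).
\end{equation}
The \emph{symbol} at $q$ is the graded Lie algebra
$$\mm(q)=\wD(q)\oplus D(q)/\wD(q)\oplus T_qM/D(q),$$
with bracket induced by that of vector fields. An \emph{adapted frame} at $q$ is a graded linear isomorphism $b\colon\mm\to\mm(q)$ which preserves the bracket \eqref{kron}.

\begin{lemma}\label{adapted}
Adapted frames exist, and locally they can be chosen smoothly in $q$.
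\end{lemma}
\begin{proof}
Identify $T_qM/D(q)$ with $\cP_1$, let $p_s$ be evaluation at $z=s$, and put $X(s)=X_{p_s}$. By (G1) the coefficients of $X(s)$ form a basis of $\wD(q)$, so $x(s)\mapsto X(s)$ defines an isomorphism $\mg^{-1}\to\wD(q)$. For $Y\in D(q)$, the bracket $[X(s),Y]\in\cP_1$ vanishes at $z=s$. Hence it equals $(z-s)y(s)$ with $y\in\cP_{k-1}$. If $Y=X(t)$, it also vanishes at $z=t$, so $y=0$. Conversely, if $y=0$, then $\wD(q)+\R Y$ is isotropic for $\omega_{p_0}$. This form has rank $2k$, so its isotropic subspaces have dimension at most $k+1$, and $Y\in\wD(q)$. Thus $Y\mapsto y$ induces an isomorphism $D(q)/\wD(q)\to\cP_{k-1}$. All these maps are smooth in $q$.
\end{proof}

The adapted frames form a principal bundle $B\to M$. Its group $G$ consists of the graded automorphisms of the vector space $\mm$ preserving \eqref{kron}. To describe $G$, let $GL_2(\R)$ act on $\cP_m$ by the substitutions $y\mapsto(cu+d)^my\bigl(\frac{au+b}{cu+d}\bigr)$. They multiply $z-s\in\cP_1\otimes\cP_1$ by the determinant. So each of them, suitably rescaled on $\mg^{-2}$, belongs to $G$. An element of $G$ which is trivial on $\mg^{-3}$ preserves each line $\R x(s)$, since this line consists of all $x$ with $[x,\mg^{-2}]\subset\R(z-s)$. It is therefore a scalar on $\mg^{-1}$ and the inverse scalar on $\mg^{-2}$. Hence $G$ is generated by substitutions and scalings, and its Lie algebra is
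$$\mg=\slt\oplus\R Z\oplus\R K.$$
Here $Z$ acts on $\mg^{-1},\mg^{-2},\mg^{-3}$ by the scalars $1,2,3$, and $K$ by $0,1,1$. We use the basis of $\slt$ which acts on $\cP_m$ by
$$E=-\partial_u,\qquad H=\tfrac m2-u\partial_u,\qquad C=mu-u^2\partial_u.$$
In the dual action on $\mg^{-1}$ we have $Ex_j=x_{j+1}$ (with $x_{k+1}=0$), $Hx_j=(j-\frac k2)x_j$, $Cx_0=0$ and $Cx_1=-kx_0$.

\subsection{The Jacobi identity}
Let $\cS$ be the space of symmetric polynomials in $s,t,u$ of degree at most $k-1$ in each variable.

\begin{lemma}\label{jacobi}
The graded Lie brackets on $\mm$ which extend \eqref{kron} are exactly those given by
\begin{equation}\label{QR}
[x(s),x(t)]=Q(s,t,u):=(t-s)R(s,t,u),\qquad R\in\cS.
\end{equation}
\end{lemma}
\begin{proof}
A skew map $\mg^{-1}\times\mg^{-1}\to\mg^{-2}$ has the form \eqref{QR}, with $R$ of degree at most $k-1$ in each variable and symmetric in $s,t$. For reasons of degree, the Jacobi identity concerns only three elements of $\mg^{-1}$. By \eqref{kron} it reads
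$$(z-u)(t-s)R(s,t,u)+(z-s)(u-t)R(t,u,s)+(z-t)(s-u)R(u,s,t)=0.$$
Setting $z=u$ gives $R(t,u,s)=R(u,s,t)$, so $R$ is symmetric. Conversely, the three coefficients of $R$ in this identity add up to zero.
\end{proof}

Denote this Lie algebra by $\mm_R$. Every $b\in B$ identifies $\mm(q)$ with $\mm_{R(b)}$, for a smooth function $R\colon B\to\cS$. Condition (G2) says that $R(b)$ is \emph{nondegenerate}: the polynomials $R(s,t,\cdot)$, $s,t\in\R$, span $\cP_{k-1}$. In that case $\mg^{-1}$ generates $\mm_R$.

The group $G$ acts on $\cS$ by transporting brackets, and $R(bg)=g^{-1}\cdot R(b)$. Since $t-s$ is $SL_2$-invariant, this action is by simultaneous substitution in $s,t,u$ and by multiplication by nonzero constants. In particular $Z\cdot R=0$ and $K\cdot R=R$.

\subsection{The integer invariants}
A frame $b$ determines the point $\lambda(b)=[p_0]\in\PD$, where $p_0$ is evaluation at $z=0$. This makes $B$ a principal bundle over $\PD$, whose group has Lie algebra $\spn\{Z,K,H,C\}$. The subspaces
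$$L_j=\spn\{x_0,\dots,x_j\}\subset\wD(q),\qquad F_i=u^{k-i}\cP_{i-1}\subset D(q)/\wD(q)$$
depend only on $\lambda=\lambda(b)$. The $L_j$ are the osculating spaces of the curve $[p]\mapsto[X_p]$. The $F_i$ are the annihilators of the osculating spaces of the curve of hyperplanes $[p]\mapsto\ker[X_p,\cdot]$. These are the two flags of \cite[Section 2]{KZ}, projected to $M$.

Following that paper, put $\mathcal A_r=\sum_{\mu+\nu\le r}[L_\mu,L_\nu]\subset D(q)/\wD(q)$. Let $w(\lambda)$ be the least $r$ with $\mathcal A_r\ne0$, and let $i(\lambda)$ be the least $i$ with $\mathcal A_{w(\lambda)}\subset F_i$. Let $w_D(q)$ be the minimum of $w(\lambda)$ over the fiber at $q$, and let $i_D(q)$ be the maximum of $i(\lambda)$ over the points where this minimum is attained. Finally, put
$$\cR=\{\lambda\in\PD: w(\lambda)=w_D(q),\ i(\lambda)=i_D(q),\text{ where $\lambda$ lies over $q$}\}.$$
This is the set $\cR_1$ of \cite{KZ}. (There $i_D(q)$ is the maximum over the whole fiber. The two conventions agree over every point of the projection of $\cR_1$.)

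For $0\neq R\in\cS$ write
\begin{equation}\label{phi}
Q=(t-s)^wQ_1(s,t,u),\qquad Q_1(t,t,u)=(u-t)^{k-i}Q_2(t,u),\qquad\varphi(t)=Q_2(t,t),
\end{equation}
with the exponents $w$ and $k-i$ as large as possible. Then $\varphi\ne0$.

\begin{lemma}\label{inv}
The integer $w$ is odd and $2w\le k+1$. Under $SL_2$ the polynomial $\varphi$ transforms as an element of $\cP_n$, where $n=(k+1-2w)+2(i-1)$. If $R=R(b)$ with $b$ over $q$, then $w=w_D(q)$ and $i=i_D(q)$, and $\lambda(b)\in\cR$ if and only if $\varphi(0)\ne0$.
\end{lemma}
\begin{proof}
By symmetry of $R$, the exponent $w-1$ is even and $\Delta^{(w-1)/2}$ divides $R$. Comparing degrees in $u$ gives $2(w-1)\le k-1$.

Division by the difference of two variables is $SL_2$-equivariant and lowers both degree bounds by one. Equating two variables is equivariant and adds their degree bounds. Thus $w$ and $i$ do not depend on the frame, and $n=2(k-w)+(k-1)-2(k-i)$.

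The brackets $[x_\mu,x_\nu]$ are the derivatives of $Q$ in $s,t$ at $s=t=0$. Hence $w(\lambda(b))\ge w$, with equality exactly when $Q_1(0,0,u)\ne0$. In that case $\mathcal A_w$ is spanned by $Q_1(0,0,u)=u^{k-i}(\varphi(0)+O(u))$. So $i(\lambda(b))\le i$, with equality exactly when $\varphi(0)\ne0$. A translation of the variables makes $\varphi(0)\ne0$, so both bounds are attained.
\end{proof}

\subsection{Symbols with many derivations}
Put $\mg^0(R)=\{h\in\mg:h\cdot R=0\}$. This algebra acts on $\mm_R$ by derivations. It contains the central element $Z$, and $\mg^0(R)/\R Z$ is isomorphic to the stabilizer of the line $\R R$ in $\slt$. It acts faithfully on $\mg^{-3}$, because the elements of $\mg$ vanishing there are the multiples of $Z-3K$.

Let $\ve=0$ for odd $k$ and $\ve=1$ for even $k$. For odd $w\ge1$ put
$$d(k,w)=\left\lfloor\frac{k+1-2w-3\ve}{6}\right\rfloor.$$
This is the number denoted in the same way in \cite{KZ}.

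\begin{lemma}\label{borel}
If $R$ is nondegenerate and $\dim\mg^0(R)\ge3$, then the $G$-orbit of $R$ contains exactly one polynomial of the form
\begin{equation}\label{normal}
\Delta^{(w-1)/2}\,\beta^\ve\sum_{l=0}^{d(k,w)}r_l\,\alpha^{(k+1-2w-3\ve)/2-3l}\Delta^l,\qquad w\text{ odd},\quad d(k,w)\ge0,\quad r_0=1.
\end{equation}
Conversely, every polynomial \eqref{normal} is a nondegenerate element of $\cS$ with invariant $w$. For it, $\dim\mg^0(R)=4$ if $w=\frac{k+1}2$, and $\dim\mg^0(R)=3$ otherwise. For $k=2$ there are no such polynomials.
\end{lemma}
\begin{proof}
Every two-dimensional subalgebra of $\slt(\R)$ is conjugate to $\spn\{E,H\}$. So we may assume that $E$ and $H$ preserve $\R R$. Since $E$ is nilpotent, this means that $R$ is translation invariant and homogeneous, of degree $N$ say.

Subtract from $s,t,u$ their mean. The elementary symmetric functions of the results are $0$, $-\alpha/3$ and $2\beta/27$, so the translation invariant symmetric polynomials form the ring $\R[\alpha,\beta]$. By \eqref{abD} this ring is spanned by the products $\alpha^a\beta^e\Delta^j$ with $e\in\{0,1\}$. Such a product of degree $N$ is determined by $j$, and its leading term in $u$ is $(s-t)^{2j}u^{N-2j}$. Let $j_0$ be the least $j$ occurring in $R$. Then $\deg_uR=N-2j_0$. Also $w=2j_0+1$, because $s-t$ divides neither $\alpha$ nor $\beta$.

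The span of the polynomials $R(s,t,\cdot)$ is translation invariant, so it equals $\cP_{N-2j_0}$. Thus $R$ is a nondegenerate element of $\cS$ exactly when $N-2j_0=k-1$, that is, $N=k+w-2$. With $j=j_0+l$, the exponents then satisfy $2a+3e+6l=k+1-2w$. After a rescaling this is \eqref{normal}. For $k=2$ the number $d(k,w)$ is negative.

For \eqref{normal} we have $E\cdot R=0$ and $H\cdot R=(\frac{k+1}2-w)R$. Hence $R$ is $\slt$-invariant if $w=\frac{k+1}{2}$, and otherwise the stabilizer of $\R R$ is exactly $\spn\{E,H\}$. In the first case \eqref{normal} is the single polynomial $\Delta^{(k-1)/4}$. In the second, an element of $G$ taking one polynomial \eqref{normal} to another normalizes $\spn\{E,H\}$. It is then an affine substitution up to scaling, so it preserves $\R R$, and the two polynomials are equal because $r_0=1$.
\end{proof}

\section{Construction of canonical frames}\label{secframes}

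The following statement contains \cite[Theorem 3.1]{KZ}. As in the proof given there, $w_D$ and $i_D$ are taken constant in the items where they occur; see also Remark \ref{nonconst}. The rank of a bundle is the dimension of its fiber.

\begin{theorem}\label{frames}
Let $k\ge2$ and let $D$ satisfy {\rm(G1)} and {\rm(G2)}.
\begin{enumerate}
\item There is a canonical frame on a rank $3$ bundle over the whole of $\PD$. This applies in particular when $w_D\equiv\frac{k+1}2$ and $i_D\equiv1$.
\item If $w_D$ and $i_D$ are constant, $w_D\ne\frac{k+1}2$ and $i_D=1$, there is a canonical frame on a rank $2$ bundle over $\cR$.
\item If $w_D$ and $i_D$ are constant and $i_D>1$, there is a canonical frame on a rank $1$ bundle over $\cR$.
\end{enumerate}
In each case, an equivalence of two distributions lifts to a diffeomorphism of the bundles which matches the frames. Conversely, a diffeomorphism matching the frames covers, near each point, a local equivalence of the distributions.
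\end{theorem}

Let $\ms(q)$ be the algebra of germs at $q$ of infinitesimal symmetries of $D$.

\begin{corollary}\label{bound}
For any frame $b$ over $q$,
\begin{equation}\label{ineq}
\dim\ms(q)\le2k+3+\dim\mg^0(R(b)).
\end{equation}
Hence $\dim\ms(q)$ is at most $2k+7$ if $k\equiv1\bmod4$, at most $2k+6$ for all other $k>2$, and at most $9$ for $k=2$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{frames}]
We build a frame on $B$ and then restrict it to smaller bundles.

\medskip
{\bf Step 1. The first prolongation vanishes.}
Consider linear maps $f$ on $\mm$ \emph{of degree one}, meaning that $f(\mg^{-1})\subset\mg$, $f(\mg^{-2})\subset\mg^{-1}$ and $f(\mg^{-3})\subset\mg^{-2}$. Using the bracket of $\mm_R$ and the rule $[h,v]=-[v,h]=hv$ for $h\in\mg$, put
$$\partial_Rf(v,v')=[fv,v']+[v,fv']-f[v,v'].$$

\emph{Claim. If $R$ is nondegenerate, $f(\mg^{-1})\subset\mg^0(R)$ and $\partial_Rf=0$, then $f=0$.}

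\smallskip
Since $\mg^{-1}$ generates $\mm_R$, such an $f$ is determined by $h_s=f(x(s))$. Suppose that $f\ne0$. Then $h_s\ne0$ for all but finitely many $s$. For $\zeta\in\mg^{-3}$, the equation $\partial_Rf(x(s),\zeta)=0$ gives
\begin{equation}\label{image}
h_s\zeta=-[x(s),f\zeta]\in\R(z-s).
\end{equation}
So on the plane $\mg^{-3}$ almost all $h_s$ have rank one, and their images are distinct. Two such operators commute only if each kills the image of the other, so three of them cannot commute pairwise. Thus $\mg^0(R)$ is not abelian. As $Z$ is central, $\dim\mg^0(R)\ge3$.

By Lemma \ref{borel}, $k>2$ and we may assume that $R$ has the form \eqref{normal}. Then $Q$ is homogeneous of degree $k+w-1$. Consequently $\mg^0(R)$ contains the element $A$, equal to $H$ plus scalings, given by
$$Ax_j=jx_j,\qquad A|_{\mg^{-2}}=k+w-1-u\partial_u,\qquad A|_{\mg^{-3}}=k+w-z\partial_z.$$
A basis of $\mg^0(R)$ is $Z,A,E$, together with $C$ if $w=\frac{k+1}2$.

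The automorphisms $\exp(tE)$ of $\mm_R$ act unipotently on the space of solutions $f$. So we may choose $f\ne0$ fixed by them, and then $f(x_j)=(\ad E)^jh_0$. It remains to show that $h_0=0$, which is a contradiction. By \eqref{image}, $h_0$ preserves $\R z$, so
$$h_0=\gamma A+\delta Z+\rho C,$$
where $\rho=0$ unless $w=\frac{k+1}2$. The equation $\partial_Rf(x_0,x_1)=0$ becomes
\begin{equation}\label{x0x1}
f[x_0,x_1]=h_0x_1-[E,h_0]x_0=2h_0x_1-Eh_0x_0=(2\gamma+\delta)x_1-2k\rho\,x_0.
\end{equation}
If $w>1$, then $[x_0,x_1]=0$, so $\rho=0$. If $w=1$, then $w\ne\frac{k+1}2$, and again $\rho=0$. Now \eqref{image} with $s=0$ and $\zeta=1$ gives
\begin{equation}\label{weight}
(k+w)\gamma+3\delta=0.
\end{equation}

If $w>1$, then $2\gamma+\delta=0$ by \eqref{x0x1}, so $(k+w-6)\gamma=0$. But $w\ge3$ and $k\ge2w-1\ge5$. Hence $\gamma=\delta=0$.

If $w=1$, then $y=[x_0,x_1]=u^{k-1}$ satisfies $[x_0,y]=0$. By \eqref{x0x1},
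$$0=h_0y+[x_0,fy]=(\gamma+2\delta)y+(2\gamma+\delta)y.$$
So $\gamma+\delta=0$, and \eqref{weight} gives $(k-2)\gamma=0$. Again $\gamma=\delta=0$, and the claim is proved.

\medskip
{\bf Step 2. The canonical lift of $\wD$.}
Let $T^j\subset TB$ be the preimage of $\wD^j$ for $j\ge1$. Let $T^0$ be the vertical distribution and $T^{-1}=0$. Then $[T^i,T^j]\subset T^{i+j}$ for $i,j\ge0$. For $h\in\mg$ let $\xi_h$ be the fundamental vector field on $B$. A \emph{lift} is a linear map $v\mapsto\xi_v$ from $\mm$ to vector fields on an open subset of $B$ such that, for $v\in\mg^{-j}$, the vector $\xi_v(b)$ lies in $T^j$ and represents $b(v)$. Lifts exist locally. We also use the notation $\xi_v$, pointwise, when $v$ is a function on $B$.

For $h\in\mg$, $v\in\mg^{-i}$ and $v'\in\mg^{-j}$, the definitions of the action and of the symbol give
\begin{equation}\label{struct}
[\xi_h,\xi_{v'}]\equiv\xi_{hv'}\bmod T^{j-1},\qquad
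[\xi_v,\xi_{v'}]\equiv\xi_{[v,v']}+\xi_{\tau(v,v')}\bmod T^{i+j-2}.
\end{equation}
Here $[v,v']$ is taken in $\mm_{R(b)}$, and the second formula defines the function $\tau(v,v')$ with values in $\mg^{1-i-j}$ (zero if $i+j>4$). For $x\in\mg^{-1}$ let $\sigma(x)=\xi_xR$ be the derivative of $R$ along $\xi_x$.

Any other lift satisfies $\xi'_v\equiv\xi_v+\xi_{fv}\bmod T^{i-2}$ for $v\in\mg^{-i}$. Here $f$ is a function on $B$ with values in the maps of degree one, and every such function occurs. Substitute this into \eqref{struct}. The terms which are quadratic in $f$ or contain derivatives of $f$ lie in $T^{i+j-2}$, as do those coming from the corrections in $T^{i-2}$ and $T^{j-2}$. Using also $\xi_hR=-h\cdot R$, we obtain
$$\tau'=\tau+\partial_Rf,\qquad\sigma'(x)=\sigma(x)-f(x)\cdot R.$$
Thus $(\tau',\sigma')=(\tau,\sigma)+\Lambda_Rf$, where $\Lambda_R$ is a linear map between two fixed vector spaces which depends smoothly on $R$. By Step 1 it is injective at every point of $B$.

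Fix once and for all an inner product on the target of $\Lambda_R$, and call a lift \emph{normal} if $(\tau,\sigma)\perp\operatorname{im}\Lambda_R$ everywhere. By injectivity, any lift is made normal by a unique smooth $f$, and two normal lifts differ by $f=0$. In particular the fields
$$X_j=\xi_{x_j},\qquad0\le j\le k,$$
are the same for all normal lifts. They are therefore canonical and defined on all of $B$.

\medskip
{\bf Step 3. The frame on $B$.}
For $0\le j<k$, let $(c_j^{\mu\nu})$ be the solution of least Euclidean norm of $\sum_{\mu<\nu}c_j^{\mu\nu}[x_\mu,x_\nu]=u^j$ in $\mm_{R(b)}$. The bracket $\Lambda^2\mg^{-1}\to\mg^{-2}$ is onto at every $b$, so this solution exists and is smooth in $b$. The field $Y_j=\sum_{\mu<\nu}c_j^{\mu\nu}[X_\mu,X_\nu]$ represents $u^j$. By \eqref{kron}, the fields $[X_0,Y_0]$ and $[X_1,Y_0]$ represent $z$ and $-1$. Hence
\begin{equation}\label{frame}
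\xi_Z,\ \xi_K,\ \xi_E,\ \xi_H,\ \xi_C,\quad X_0,\dots,X_k,\quad Y_0,\dots,Y_{k-1},\quad[X_0,Y_0],\ [X_1,Y_0]
\end{equation}
is a canonical frame on $B$.

\medskip
{\bf Step 4. Reduction of the bundle.}
Fix a Euclidean norm on $\cS$. The flow of $\xi_K$ rescales $R$, so each of its orbits meets
$$N_3=\{b\in B:|R(b)|=1\}$$
once and transversally.

In cases (2) and (3), the polynomial $\varphi$ of \eqref{phi} depends smoothly on $b$, and $n>0$ in Lemma \ref{inv}. The part of $B$ over $\cR$ is the open set $\varphi(0)\ne0$. The element $\exp(\rho C)$ sends $\varphi(t)$ to $(1+\rho t)^n\varphi\bigl(\frac t{1+\rho t}\bigr)$, so it adds $n\rho$ to $\varphi'(0)/\varphi(0)$. Hence each orbit of $\xi_C$ over $\cR$ meets $\{\varphi'(0)=0\}$ once and transversally. Put
$$N_2=\{b\in N_3:\varphi(0)\ne0,\ \varphi'(0)=0\}.$$

In case (3), let $q_{\mu\nu}$ be the coefficient of $s^\mu t^\nu u^{k-1}$ in $Q$, and let
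$$\Phi=\sum_{\mu,\nu}q_{\mu\nu}^2/\varphi(0)^2.$$
By nondegeneracy $\Phi>0$, and $q_{\mu\nu}=0$ for $\mu+\nu<w$. The number $\varphi(0)$ is the coefficient of $t^wu^{k-i}$ in $Q$. Up to a factor, the flow of $\xi_H$ replaces $Q(s,t,u)$ by $Q(as,at,au)$ with $a>0$. This multiplies $q_{\mu\nu}/\varphi(0)$ by $a^{\mu+\nu-w+i-1}$, and the exponent is positive because $i>1$. Hence each orbit of $\xi_H$ over $\cR$ meets $\{\Phi=1\}$ once and transversally. Put
$$N_1=\{b\in N_2:\Phi=1\}.$$

Let $G_3$, $G_2$, $G_1$ be the connected subgroups of $G$ with Lie algebras spanned by $\{K\}$, $\{K,C\}$, $\{K,C,H\}$. The flow of $\xi_H$ preserves the condition $\varphi'(0)=0$, and the flow of $\xi_K$ preserves both this condition and $\Phi$. Normalizing in the order $C$, $H$, $K$, we see that $N_j$ meets every $G_j$-orbit once and transversally (for $j<3$, every orbit over $\cR$). The fibers of $B\to\PD$ have dimension $4$, and $\dim G_j=4-j$. So $N_j$ is a bundle of rank $j$, over $\PD$ for $j=3$ and over $\cR$ for $j<3$. Remove from \eqref{frame} the fundamental fields of $G_j$, and project the others to $TN_j$ along the $G_j$-orbits. This is the required frame on $N_j$.

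All our choices were made on fixed model spaces, so an equivalence of distributions preserves $N_j$ and its frame. Conversely, the projected fundamental fields span the vertical distribution of the submersion $N_j\to M$. Together with the projections of $X_0,\dots,X_k$ they span the preimage of $\wD$. A diffeomorphism matching the frames therefore descends locally to a diffeomorphism of the bases. The latter matches the distributions $\wD$, and hence their squares $D$.
\end{proof}

\begin{remark}\label{nonconst}
In \cite{KZ} the rank $1$ bundle is obtained over a neighborhood of each point of a certain subset $\cR_2\subset\cR$. Such a local statement holds at every $\lambda_0\in\cR$ with $i(\lambda_0)>1$, even if $w_D$ and $i_D$ are not constant. Indeed, take $w=w(\lambda_0)$ and $i=i(\lambda_0)$. Then $\varphi(0)$ and $\varphi'(0)$ are linear functions on the subspace of $\cS$ where the two divisions in \eqref{phi} are possible. Extend them linearly to $\cS$, once and for all. Over $\lambda_0$, the equations of $N_1$ cut out transversally finitely many orbits of $\xi_Z$, and $R$ is constant along every orbit of $\xi_Z$. By the implicit function theorem these equations define a canonical germ of a rank $1$ bundle at $\lambda_0$, and the rest of Step 4 applies to it.
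\end{remark}

\begin{proof}[Proof of Corollary \ref{bound}]
An infinitesimal symmetry lifts to a field on $B$ which preserves $R$ and commutes with the frame \eqref{frame}. If the lift vanishes at $b$, the flows of the frame show that it vanishes near $b$. So evaluation of the lift at $b$ is injective on $\ms(q)$. If the symmetry vanishes at $q$, the value of its lift is $\xi_h(b)$, where $h\in\mg$ is the induced action on $\mm(q)$. Since $R$ is preserved, $h\in\mg^0(R(b))$. Thus the isotropy subalgebra embeds in $\mg^0(R(b))$, which proves \eqref{ineq}. The numerical bounds follow from Lemma \ref{borel}, because $\frac{k+1}2$ is an odd integer only for $k\equiv1\bmod4$.
\end{proof}

\section{Maximally symmetric models}

For a nondegenerate $R\in\cS$, let $D_R$ be the left invariant distribution determined by $\mg^{-1}\oplus\mg^{-2}$ on the simply connected group of $\mm_R$. By \eqref{kron} the kernel of $\omega_{p_s}$ is $\R x(s)$. So $\wD_R$ is determined by $\mg^{-1}$, conditions (G1) and (G2) hold, and the symbol is $\mm_R$. The next theorem is the classification of \cite[Section 4]{KZ}, with explicit normal forms and with the case $k=2$ included.

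\begin{theorem}\label{models}
Consider germs of distributions satisfying {\rm(G1)} and {\rm(G2)}, up to equivalence.
\begin{enumerate}
\item If $k\equiv1\bmod4$, exactly one germ has a symmetry algebra of dimension $2k+7$. It is $D_R$ with $R=\Delta^{(k-1)/4}$, and it has $w_D=\frac{k+1}2$.
\item Let $k>2$, and let $w\ne\frac{k+1}2$ be odd. The germs with $w_D=w$ and with a symmetry algebra of dimension $2k+6$ are the $D_R$ with $R$ as in \eqref{normal}. They are pairwise inequivalent and form a family with $d(k,w)$ parameters $r_1,\dots,r_{d(k,w)}$, which is empty if $d(k,w)<0$. If $k\not\equiv1\bmod4$, these families contain all germs with a symmetry algebra of dimension $2k+6$.
\item If $k=2$, exactly one germ has a symmetry algebra of dimension $9$. It is $D_R$ with $R=s+t+u$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{flat}
Equality holds in \eqref{ineq} if and only if the germ of $D$ at $q$ is equivalent to that of $D_R$, where $R=R(b)$.
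\end{proposition}
\begin{proof}
The left translations and the automorphisms generated by $\mg^0(R)$ preserve $D_R$. So equality holds for $D_R$.

Conversely, assume equality. Let $\ms_0\subset\ms_1\subset\ms_2\subset\ms_3=\ms(q)$ consist of the symmetries whose value at $q$ lies in $0$, $\wD(q)$, $D(q)$, $T_qM$ respectively. By the proof of Corollary \ref{bound}, $\ms(q)/\ms_0=T_qM$, and the adjoint action on $\bigoplus_{j=1}^3\ms_j/\ms_{j-1}=\mm(q)$ identifies $\ms_0$ with $\mg^0(R)$. Let $\zeta\in\ms_0$ correspond to $Z$. Then $\ad\zeta$ vanishes on $\ms_0$, because $Z$ is central, and it acts as the scalar $j$ on $\ms_j/\ms_{j-1}$. Hence $\ad\zeta$ is diagonalizable. Its eigenspaces $\mn_1,\mn_2,\mn_3$ for the eigenvalues $1,2,3$ form a graded subalgebra $\mn$ complementary to $\ms_0$.

The local action of $\mn$ is simply transitive. It identifies a neighborhood of $q$ with a neighborhood of the identity in the group of $\mn$, and $\wD$ with the left invariant distribution determined by $\mn_1$. The symbol of this distribution is $\mn$. So $\mn\cong\mm_R$, and $D=\wD^2$ is identified with $D_R$.
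\end{proof}

\begin{proof}[Proof of Theorem \ref{models}]
By Lemmas \ref{inv} and \ref{borel}, $\dim\mg^0(R)$ is at most $4$ in item (1), at most $3$ in item (2), and at most $2$ in item (3). So in each item the stated dimension is attained exactly when $\dim\mg^0(R)$ equals this bound and equality holds in \eqref{ineq}. By Proposition \ref{flat} the germ is then $D_R$. Two such germs are equivalent exactly when their polynomials lie in one $G$-orbit. Items (1) and (2) now follow from Lemma \ref{borel}.

For $k=2$, the map $R\mapsto R(t,t,t)$ identifies $\cS$ with the space of binary cubics. If $\dim\mg^0(R)=2$, a one-parameter group of M\"obius transformations fixes every complex root of the cubic, so there is a multiple root. Then $R$ is equivalent to $1$ or to $s+t+u$. The first is degenerate. The second is nondegenerate and homogeneous, so it has $\dim\mg^0(R)=2$.
\end{proof}

It remains to read off the list for $k>2$, $k\not\equiv1\bmod4$. The model is unique when $d(k,1)=0$ and $d(k,3)<0$, that is, for $k=3,4,6$, where \eqref{normal} gives $\alpha$, $\beta$, $\alpha\beta$. For $k=8$ we have $d(8,1)=d(8,3)=0$ and $d(8,5)<0$, which gives the two models $\alpha^2\beta$ and $\beta\Delta$. In all remaining cases $d(k,1)\ge1$ and there are continuous families, the first being $\alpha^3+r_1\Delta$ for $k=7$.

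Multiplication tables are obtained by expanding \eqref{QR}. For example, take $k=3$, $R=\alpha$ and $y_j=E^{j-1}u^2$. The nonzero brackets in $\mg^{-1}$ are then
$$[x_0,x_1]=y_1,\qquad[x_0,x_2]=y_2,\qquad[x_0,x_3]=3y_3,\qquad[x_1,x_2]=-2y_3,$$
in agreement with the table in \cite[Section 1]{KZ}.

\begin{thebibliography}{99}
\bibitem{C} \'E. Cartan, \emph{Les syst\`emes de Pfaff \`a cinq variables et les \'equations aux d\'eriv\'ees partielles du second ordre}, Ann. Sci. \'Ecole Norm. Sup. (3) 27 (1910), 109--192.

\bibitem{DZ} B. Doubrov, I. Zelenko, \emph{Generalized pseudo-product structures and finite type distributions via abnormal extremals}, arXiv:2605.12307.

\bibitem{G} M. A. Gauger, \emph{On the classification of metabelian Lie algebras}, Trans. Amer. Math. Soc. 179 (1973), 293--329.

\bibitem{HH} J. Hong, J.-M. Hwang, \emph{Generalized Tanaka prolongation and convergence of formal equivalence between embeddings}, arXiv:2408.15537.

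\bibitem{JZ} M. Jovanovic, I. Zelenko, \emph{$h$-principle for corank two distributions of odd rank and maximal first Kronecker index}, arXiv:2609.38214.

\bibitem{KZ} W. Kry\'nski, I. Zelenko, \emph{Canonical frames for distributions of odd rank and corank 2 with maximal first Kronecker index}, J. Lie Theory 21 (2011), 307--346. Numbering refers to arXiv:1003.1405.

\bibitem{KR} J. P. S. Kung, G.-C. Rota, \emph{The invariant theory of binary forms}, Bull. Amer. Math. Soc. (N.S.) 10 (1984), 27--85.

\bibitem{MW} E. McDowell, M. Wildon, \emph{Modular plethystic isomorphisms for two-dimensional linear groups}, arXiv:2105.00538.

\bibitem{T} N. Tanaka, \emph{On differential systems, graded Lie algebras and pseudo-groups}, J. Math. Kyoto Univ. 10 (1970), 1--82.

\bibitem{Z} I. Zelenko, \emph{On Tanaka's prolongation procedure for filtered structures of constant type}, SIGMA 5 (2009), Paper 094.
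\end{thebibliography}
\end{document}
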